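# The best attainable out-of-sample Sharpe ratio in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest out-of-sample Sharpe ratio obtainable from $n$ Gaussian observations of $p=O(n)$ assets by any rule that has no prior knowledge of the covariance eigenvectors. The mean may be known or unknown, and any number of eigenvalues may diverge. The optimum has a closed form, and one explicit rule attains it. It can also be read from the data: for an unknown mean, its square is a $\chi^2$-divergence between two spectral histograms of the Gram matrix of returns. The same theorem gives the best attainable efficient frontier, and the exact optimal risk of rotation-invariant learning in Gaussian regression with unknown covariance.

## 1. Introduction

An investor observes independent excess returns $r_1,\dots,r_n\sim N(\mu,\Sigma)$ in $\mathbb R^p$ and chooses a portfolio $w$. Its out-of-sample Sharpe ratio is
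$$\mathrm{SR}(w)=\frac{w^\top\mu}{\sqrt{w^\top\Sigma w}}\le\theta:=\sqrt{\mu^\top\Sigma^{-1}\mu},\qquad \mathrm{SR}(0):=0 .$$

Meng, Cao and Wang [1] estimate this ratio for ridge portfolios $(\hat\Sigma+Q)^{-1}\mu$, in order to choose the best $Q$ in a small family. They show that $Q\propto\Sigma$ can approach $\theta$, but this choice requires knowing $\Sigma$. For unknown $\mu$ they find that even $\Sigma$ need not be the best regularizer, and they leave the best strategy open. Three questions lie behind their work. How large can the out-of-sample Sharpe ratio be? Which rule achieves it? Can this ceiling be estimated?

The rule that simply guesses $\Sigma^{-1}\mu$ must be excluded. The standard way to do so is to require rotation equivariance or, equivalently, to judge arbitrary rules on a randomly rotated market.

**Previous results.** Most known results optimize within a prescribed family.

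- Kan and Zhou [2] optimize over combinations of a few funds. Ledoit and Wolf [3] find the optimal eigenvalue shrinkage when the signal has a rotation-invariant distribution. Kelly, Malamud, Pourmohammadi and Trojani [4] combine ridge portfolios by cross-validation.
- The strongest results of this kind concern regression. Lecoiu, Mukherjee and Sur [5] and Lu, Goodhill and Hu [6] give data-driven rules that match the best fixed continuous, respectively analytic, spectral filter. Stark, Köstenberger and Dörnemann [7] determine when ridge is best among such filters. As [6] notes, the optimal filter was known in closed form only for special models, such as isotropic signals [8] and finitely many spikes [5].
- Sharp bounds over all rules are known in special models. Dicker [9] treats isotropic regression. Da, Nagel and Xiu [10] treat a factor model with randomly drawn alphas. One-sided bounds appear in [11, 12].

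**What is new.** For a general unknown covariance and an arbitrarily aligned mean, we prove:

1. a sharp bound on all equivariant rules, even those designed with knowledge of the true parameters;
2. an explicit in-sample estimator of this bound;
3. a closed formula for its limit.

To my knowledge all three are new, for portfolios and for regression. The first does not follow from optimality among filters. An equivariant rule may weight each sample principal component by a nonlinear function of all the eigenvalues and all the component means, as thresholding and empirical Bayes rules do. The main step, Proposition 7, shows that this freedom is asymptotically worthless.

The rule that attains the bound is close in form to those of [4, 5, 6]. What is new about it is its optimality among all equivariant rules, with no bound on the largest eigenvalues beyond a trace condition.

## 2. Results

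We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. Put $\varepsilon=n^{-1/200}$; the exponent is not optimized. For positive semidefinite matrices or nonnegative numbers, $A\lesssim B$ means that $A\preceq(1+O_P(\varepsilon))B$ with probability tending to one. We write $A\approx B$ if this holds in both directions. Constants $C$ and all $O_P$ bounds depend only on the fixed numbers $L$ and $k$ below. In particular they are uniform over parameters and rules, so they also cover randomized rules.

### 2.1 A statistic and a subspace

Let $X$ and $Y$ be matrices with $n$ rows, where $Y$ has $k$ columns. Put $K=XX^\top/n$ and cut $[0,\infty)$ into bins of width $n^{-1/2}$. Let $P_j$ be the spectral projector of $K$ for bin $j$, and let $m_j$ be its rank. Call the bin *large* if $m_j\ge2k+4$. Define
$$\hat J=\frac1n\sum_{j\text{ large}}m_j^2\,(Y^\top P_jY)^{-1}. \tag{1}$$

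Let $T$ be the last $\ell=\lfloor\sqrt n\rfloor$ rows and $F$ the remaining rows. With $S_F=X_F^\top X_F/(n-\ell)$ and $d=\lceil\varepsilon^{-8}\rceil$, define
$$\mathcal K=\text{the span of the columns of }(I+S_F)^{-i}X_F^\top Y_F,\quad 1\le i\le d. \tag{2}$$

### 2.2 Portfolios

We assume
$$\Sigma\succeq I/L,\qquad \operatorname{tr}\Sigma\le Ln. \tag{A}$$
These are the standing scaling conditions of [1], without its further restrictions on spikes.

The investor may single out a subspace $\mathcal U$ of fixed dimension, spanned for instance by the equal-weight portfolio and a few signals. Let $U$ and $U_\perp$ be orthonormal bases of $\mathcal U$ and $\mathcal U^\perp$, and let $\mathbf r$ be the $n\times p$ matrix of returns. A measurable rule is *equivariant* if $w(\mathbf rO^\top)=Ow(\mathbf r)$ for every orthogonal $O$ that fixes $\mathcal U$ pointwise. The choice of rule may depend on $(\mu,\Sigma)$.

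This class contains ridge with $Q=qI$, nonlinear shrinkage, principal-component rules, and the rules of [2, 4]. A fixed ridge target $Q_0$ is covered by applying the results to $Q_0^{-1/2}r_i$.

**Theorem 1.** Assume (A).

**(a) Unknown mean.** Suppose $\theta^2\le L$. Take $X=\mathbf rU_\perp$ and $Y=[\mathbf 1_n,\ \mathbf rU]$, and put $\hat S^2=\hat J_{11}-1$. Every equivariant rule satisfies
$$\mathrm{SR}(w)^2\le\hat S^2+O_P(\varepsilon).$$
Let $\hat w$ minimize $\sum_{i\in T}(1-w^\top r_i)^2$ over $w\in\mathcal U+U_\perp\mathcal K$. Then
$$\mathrm{SR}(\hat w)_+^2=\hat S^2+O_P(\varepsilon).$$

**(b) Known mean and efficient frontier.** Suppose $0\ne\mu\in\mathcal U$ is known. Center the returns and take $X=\mathbf rU_\perp$, $Y=\mathbf rU$. Every equivariant rule satisfies
$$w^\top\Sigma w\gtrsim a^\top\hat J^{-1}a,\qquad\text{where } a=U^\top w.$$
Let $\hat w_a$ minimize $\sum_{i\in T}(w^\top r_i)^2$ over $w\in\mathcal U+U_\perp\mathcal K$ subject to $U^\top w=a$. Then $\hat w_a^\top\Sigma\hat w_a\approx a^\top\hat J^{-1}a$, simultaneously for all $a$. In particular, the best squared Sharpe ratio is $\approx\hat S^2:=\mu^\top U\hat JU^\top\mu$, attained at $a=\hat JU^\top\mu$.

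**(c) Arbitrary rules.** The bounds hold for every measurable rule if $(\mu,\Sigma)$ is first replaced by $(O\mu,O\Sigma O^\top)$, where $O$ is an unobserved Haar-distributed orthogonal matrix fixing $\mathcal U$.

By (c), these rules are asymptotically minimax on every rotation orbit at once.

The simplest case is an unknown mean with $\mathcal U=\{0\}$. Then $\rho_j=m_j/n$ and $\nu_j=|P_j\mathbf 1_n|^2/n$ are probability vectors, and
$$\hat S^2=\sum_{j\text{ large}}\frac{\rho_j^2}{\nu_j}-1 .$$
Apart from the omitted small bins, this is their $\chi^2$-divergence.

Theorem 1 needs no limiting spectrum. To state the limit when there is one, suppose $p/n\to c\in(0,\infty)$ and the eigenvalue distribution of $\Sigma$ tends to $H$. We use two standard facts [13, 14].

- The eigenvalue distribution of $K$ tends to a law $\rho$. Its Stieltjes transform $s(z)=\int(\lambda-z)^{-1}\rho(d\lambda)$ solves $z=-1/s+c\int\tau(1+\tau s)^{-1}H(d\tau)$.
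- The function $s$ extends continuously from the upper half-plane to $(0,\infty)$, where $\rho$ has density $\operatorname{Im}s/\pi$.

Put
$$\xi_\lambda(\tau)=\frac{\tau s(\lambda)}{1+\tau s(\lambda)},\qquad \xi_\lambda(\infty)=\xi_0(\tau)=1 .$$
Let $(\tau_a,e_a)$ be the eigenpairs of $\Sigma$. The measure $\gamma_n=\sum_a\tau_a^{-1}(e_a^\top\mu)^2\delta_{\tau_a}$ records how $\theta^2$ is spread over the spectrum.

**Theorem 2.** Assume (A), and suppose $\gamma_n$ converges weakly on $[0,\infty]$ to a finite measure $\gamma\neq0$. Put $\iota=1$ for an unknown mean with $\mathcal U=\{0\}$, and $\iota=0$ for a known mean with $\mathcal U=\operatorname{span}\mu$. Then $\hat S^2\to S_*^2$ in probability, where
$$\boxed{\ \iota+S_*^2=\int\frac{\big|\iota+\int\xi_\lambda\,d\gamma\big|^2}{\iota+\int|\xi_\lambda|^2\,d\gamma}\ \rho(d\lambda).\ } \tag{3}$$

**When estimation is free.** For $\rho$-almost every $\lambda>0$, the map $\xi_\lambda$ is injective. By Cauchy–Schwarz in (3), $S_*=\lim\theta$ if and only if $\iota\delta_\infty+\gamma$ is a point mass. With an unknown mean, this says that diverging factors carry the whole Sharpe ratio.

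**Factor models.** Let $H=\delta_1$ and $\gamma=\theta_f^2\delta_\infty+\theta_\alpha^2\delta_1$. Here $\theta_f$ is the Sharpe ratio of the factors and $\theta_\alpha$ that of the alphas. In the bulk, $\xi=\xi_\lambda(1)$ is a nonreal root of $c\xi^2+(\lambda-1-c)\xi+1=0$. With $b=\iota+\theta_f^2$, the integrand in (3) is therefore
$$\frac{cb^2+b\theta_\alpha^2(1+c-\lambda)+\theta_\alpha^4}{cb+\theta_\alpha^2}.$$
This expression is also correct at $\lambda=0$. Since $\int\lambda\,d\rho=c$,
$$S_*^2=\theta_f^2+\frac{\theta_\alpha^4}{\theta_\alpha^2+c\,(\iota+\theta_f^2)} .$$

### 2.3 Regression

Both theorems follow from a result on regression. Let the rows of $(X,Y)$ be independent copies of $(x,y)\in\mathbb R^p\times\mathbb R^k$, where
$$x\sim N(0,\Gamma),\qquad y\mid x\sim N(B^\top x,\Omega),\qquad \Omega\succ0 .$$
Assume
$$\Gamma\succeq I/L,\qquad\operatorname{tr}\Gamma\le Ln,\qquad B^\top B\preceq L\Omega. \tag{B}$$

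The risk of a coefficient matrix $\tilde B$ is $R(\tilde B)=\operatorname{Cov}(y-\tilde B^\top x)$ on a fresh observation. For a subspace $W\subset\mathbb R^p$, let $R_W$ be the smallest risk, in the semidefinite order, among matrices with columns in $W$. Let $\hat B$ be the least-squares fit on the rows $T$ with columns in $\mathcal K$.

**Theorem 3.** Assume (B).

**(a)** $R(\hat B)^{-1}\approx R_{\mathcal K}^{-1}\approx\hat J$.

**(b)** Let $W(X,Y)$ be a subspace of dimension at most $n^{1/4}$ with $W(XO^\top,Y)=OW(X,Y)$ for all orthogonal $O$. Then $R_W^{-1}\lesssim\hat J$.

**(c)** Let $k=1$. Every predictor, linear or not, with $f(Ox;XO^\top,Y)=f(x;X,Y)$ has conditional mean squared error at least $(1-o_P(1))/\hat J$.

Parts (b) and (c) hold for arbitrary rules if $(\Gamma,B)$ is first rotated by an unobserved Haar matrix.

**(d)** Suppose $p/n\to c$, the spectrum of $\Gamma$ tends to $H$, and $\Omega\to\Omega_\infty\succ0$. With $(\tau_a,e_a)$ now the eigenpairs of $\Gamma$, suppose $\beta_n=\sum_aB^\top e_ae_a^\top B\,\delta_{\tau_a}\to\beta$ weakly on $[0,\infty]$. Then, in probability,
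$$\hat J\to\int\Big(\Omega_\infty+\int\frac{\tau\,\beta(d\tau)}{|1+\tau s(\lambda)|^2}\Big)^{-1}\rho(d\lambda). \tag{4}$$
The inner integrand is read as $0$ when $\tau=\infty$ or $\lambda=0$.

The optimal risk is thus the harmonic mean of the power spectrum of the labels. This has the form of Kolmogorov's interpolation formula for stationary processes. The kernel in (4) is related to the eigenvector overlaps of Ledoit and Péché [15].

## 3. Setup and two lemmas

Replacing $y$ by $\Omega^{-1/2}y$, we may take $\Omega=I$. Then $|B|^2\le kL$.

Sections 3–7 use the *rotated model*. Draw a Haar orthogonal matrix $O$ and generate the data from $\Gamma_O=O\Gamma O^\top$ and $B_O=OB$. For equivariant rules, the joint law of the risks and $\hat J$ does not depend on $O$. It therefore suffices to treat arbitrary rules in this model. This is the classical Hunt–Stein reduction, also used in [9, 11].

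Write
$$Y=XB_O+Z,\qquad \bar Z=\mathbb E[Z\mid X,Y],\qquad\bar J=\bar Z^\top\bar Z/n .$$
The noise $Z$ is standard Gaussian and independent of $(X,O)$. Note that $\mathbb E|\bar Z|^2\le kn$ and $\mathbb E\operatorname{tr}K\le Ln$.

We show that $\hat J$ is close to $\bar J$ (Section 4), that no rule beats $\bar J$ (Section 5), and that $\mathcal K$ attains it (Section 6).

**Lemma 4.** Let $Z$ be a standard Gaussian $m\times k$ matrix with $m\ge2k+4$, and let $Y-Z$ be deterministic. Put $N=Y^\top Y$, and let $\sigma$ be the least singular value of $Y$. Then, for $t\geq0$,
$$\mathbb E\sigma^{-4}\le C/m^2,\qquad \mathbb P(\sigma\le\sqrt m-2\sqrt k-t)\le e^{-t^2/2},$$
$$\mathbb E\,|N^{-1/2}(Y^\top Z-mI)|^2\le C .$$

*Proof.* Rotate so that $Y-Z$ is supported on the first $k$ rows. Split the rows accordingly as $Y=(Y_1;Z_2)$ and $Z=(Z_1;Z_2)$. Then $N\succeq Z_2^\top Z_2$, a Wishart matrix with $v=m-k\ge k+4$ degrees of freedom. The first two claims follow from the inverse Wishart moment
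$$\mathbb E\operatorname{tr}(Z_2^\top Z_2)^{-2}=\frac{k(v-1)}{(v-k)(v-k-1)(v-k-3)}$$
and from the bound $\mathbb P(\sigma_{\min}(Z_2)\le\sqrt v-\sqrt k-t)\le e^{-t^2/2}$ of [16].

For the third, write $Y^\top Z-mI=Y_1^\top Z_1+(Z_2^\top Z_2-mI)$. We have $\|N^{-1/2}Y_1^\top\|\le1$ and $\mathbb E|Z_2^\top Z_2-mI|^4\le Cm^2$. Apply Cauchy–Schwarz. ∎

From here through Section 6, $T$ may have any size $\ell\in[\sqrt n/2,2\sqrt n]$, and $d$ may be any integer within a factor two of $\varepsilon^{-8}$.

**Lemma 5.**

(i) Let $\Xi(X,Y)$ be an $n\times k$ matrix with $\Xi(AX,AY)=A\,\Xi(X,Y)$ for all orthogonal $A$. If $|\Xi|=O_P(\sqrt n)$, then $\Xi_T^\top\Xi_T/\ell=\Xi^\top\Xi/n+O_P(n^{-1/4})$.

(ii) Let $G=\varphi(K)$, where $\varphi$ is a deterministic complex function bounded by $b$. Then $\mathbb E\|G_{TT}-(\operatorname{tr}G/n)I\|^2\le Cb^2\ell/n$.

(iii) Let $W$ be determined by the rows $F$, with $\dim W\le n^{1/4}$. Let $\Pi$ project onto $(X_TW)^\perp\subset\mathbb R^T$. Then $Y_T^\top\Pi Y_T/\ell$ lies between $(1\pm O_P(n^{-1/4}))R_W$. So does the risk of the least-squares fit on $T$ with columns in $W$.

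*Proof.* The law of $(X,Y)$ is unchanged by left multiplication by an independent Haar matrix $A$.

(i) For a fixed vector $v$, the ratio $|(Av)_T|^2/|v|^2$ has a beta law with mean $\ell/n$ and variance at most $2\ell/n^2$. Polarize.

(ii) The block $G_{TT}$ may be replaced by $Q^\top GQ$, where $Q$ is an independent Haar $n\times\ell$ frame. For each real unit vector $v$, concentration on the sphere shows that $v^\top Q^\top GQv-\operatorname{tr}G/n$ is sub-Gaussian with variance proxy $Cb^2/n$. Treat real and imaginary parts separately, and maximize over a $1/4$-net of at most $9^\ell$ points.

(iii) Given $O$ and the rows $F$, this is a Gaussian regression on $d'=\dim W$ regressors. Hence $Y_T^\top\Pi Y_T$ is Wishart with scale $R_W$ and $\ell-d'$ degrees of freedom. The excess risk of least squares over $R_W$ is positive semidefinite with mean $R_W\,d'/(\ell-d'-1)$. ∎

## 4. The posterior mean is a spectral filter

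Fix a width $\delta\in[n^{-1/2},1]$ and a shift $u\in[0,\delta)$. Use the bins $[j\delta-u,(j+1)\delta-u)$ for $j\ge0$. Define $P_j$ and $m_j$ as before, and put
$$N_j=Y^\top P_jY,\qquad \hat Z=\sum_{j\text{ large}}m_jP_jYN_j^{-1},\qquad\hat J_{\delta,u}=\hat Z^\top\hat Z/n .$$
The statistic (1) is the case $\delta=n^{-1/2}$, $u=0$. The matrix $\hat Z$ is a blockwise James–Stein estimate of the noise, in the matrix form of Efron and Morris [17].

Let $S=X^\top X/n$. The posterior law $\pi_X$ of $O$ given $X$ has Haar density proportional to $\exp(-\frac n2\operatorname{tr}S\Gamma_O^{-1})$. The next lemma is a concentration inequality for this law. It holds for every $X$.

**Lemma 6.** Let $t\ge1$ and $\Delta=\sum_j\Delta_j$. Suppose each $\Delta_j$ is symmetric and supported on the spectral subspace of $S$ for bin $j$, with
$$\operatorname{tr}\Delta_j=0,\qquad\operatorname{rank}\Delta_j\le4k,\qquad\|\Delta_j\|\le t\delta .$$
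Then
$$\log\int\exp\Big(\frac n2\operatorname{tr}\Delta\Gamma_O^{-1}\Big)\,d\pi_X\le Cnt^2\delta .$$

*Proof.* For symmetric $A$, let $\Phi(A)=\log\int\exp(-\frac n2\operatorname{tr}A\Gamma_O^{-1})\,dO$. We must bound $\Phi(S-\Delta)-\Phi(S)$. As a function of the eigenvalues of $A$, $\Phi$ is symmetric, convex, and decreasing in each coordinate.

For real $x$, put
$$\phi_x(A)=\operatorname{tr}(x-A)_+=\max_{0\preceq P\preceq I}\operatorname{tr}P(x-A).$$
The difference $\phi_x(S-\Delta)-\phi_x(S)$ is a sum over bins. Suppose $x$ is farther than $t\delta$ from bin $j$. Then $(x-\cdot)_+$ is affine on an interval containing the spectra of both $j$th blocks, so the $j$th term vanishes because $\operatorname{tr}\Delta_j=0$. At most $5t$ bins remain. Each contributes at most the trace norm of $\Delta_j$, which is at most $4kt\delta$. Hence
$$\phi_x(S-\Delta)\le\phi_x(S)+D\quad\text{for all }x,\qquad D=20kt^2\delta .$$

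The sum of the $r$ smallest eigenvalues of $A$ equals $\max_x\{rx-\phi_x(A)\}$. Let $S'$ be $S$ with its smallest eigenvalue lowered by $D$. For every $r$, this sum is at least as large for $S-\Delta$ as for $S'$.

By the standard characterization of weak majorization [18], the eigenvalue vector of $S-\Delta$ therefore dominates, coordinatewise, a convex combination of permutations of the eigenvalue vector of $S'$. It follows that
$$\Phi(S-\Delta)\le\Phi(S')\le\Phi(S)+nLD/2 ,$$
where the last step uses $\Gamma^{-1}\preceq LI$. ∎

**Proposition 7.** We have $\mathbb E|\bar Z-\hat Z|^2\le Cn\sqrt\delta$. Consequently $\mathbb E\|\hat J_{\delta,u}-\bar J\|\le C\delta^{1/4}$.

*Proof.* For a large bin, let $\Psi_j$ be the component of $P_j\bar Z$ orthogonal to the columns of $P_jY$, and let $\sigma_j^2$ be the least eigenvalue of $N_j$. The main task is to show that the $\Psi_j$ are small. We do this by differentiating the likelihood along a rotation that turns $P_jY$ toward $\Psi_j$.

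*Step 1: the rotation.* For large $j\ge1$, let $Q_j$ be the partial isometry in the polar decomposition of $\Psi_j(P_jY)^\top$. Put $A_j=Q_j-Q_j^\top$.

The initial and final spaces of $Q_j$ are orthogonal subspaces of the range of $P_j$. So $A_j$ is antisymmetric, with norm at most $1$ and rank at most $2k$. Also $Q_j^\top Y=0$, so $\operatorname{tr}(\bar Z^\top A_jY)$ equals the trace norm of $\Psi_j(P_jY)^\top$. With $A=\sum A_j$, this gives
$$\operatorname{tr}(\bar Z^\top AY)\ge\sum_{j\ge1\text{ large}}\sigma_j|\Psi_j| . \tag{5}$$

Write the polar decomposition $X=\sqrt nK^{1/2}V$, and set
$$\Theta=V^\top AV,\qquad \Delta=S\Theta-\Theta S=V^\top(KA-AK)V .$$
Within one bin, the eigenvalues of $K$ vary by at most $\delta$, and those of $K^{1/2}$ by at most $\sqrt\delta$. Hence $t\Delta$ satisfies the hypotheses of Lemma 6 for every $t\ge1$, and
$$\|X\Theta-AX\|=\sqrt n\,\|K^{1/2}A-AK^{1/2}\|\le\sqrt{n\delta}. \tag{6}$$

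*Step 2: invariance.* Fix the data. Up to a constant, the log-likelihood of $O$ is
$$-\tfrac n2\operatorname{tr}S\Gamma_O^{-1}-\tfrac12|Y-XB_O|^2 .$$
The Haar integral of the likelihood is unchanged by $O\mapsto e^{v\Theta}O$. (Wahl [19] also derives lower bounds by differentiating along the group.) Differentiating at $v=0$ gives
$$\mathbb E[\operatorname{tr}Z^\top X\Theta B_O\mid X,Y]=\mathbb E[\tfrac n2\operatorname{tr}\Delta\Gamma_O^{-1}\mid X,Y].$$
Since $A$ is antisymmetric, $\operatorname{tr}Z^\top AXB_O=\operatorname{tr}Z^\top A(Y-Z)=\operatorname{tr}Z^\top AY$. Using (6), $|B|\le C$ and $\mathbb E|Z|\le C\sqrt n$, we obtain
$$\mathbb E\operatorname{tr}(\bar Z^\top AY)\le\mathbb E\,\tfrac n2\operatorname{tr}\Delta\Gamma_O^{-1}+Cn\sqrt\delta . \tag{7}$$

*Step 3: the labels carry little information.* Let $\pi_{X,Y}$ be the full posterior. The conditional mutual information $\mathbb E\,\mathrm{KL}(\pi_{X,Y}\|\pi_X)$ is at most the expected divergence of the law of $Y$ given $(X,O)$ from any law depending only on $X$. Choose independent $N(0,I+K)$ columns. Since $X^\top(I+K)^{-1}X\preceq nI$,
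$$\mathbb E\,\mathrm{KL}(\pi_{X,Y}\|\pi_X)\le\tfrac k2\,\mathbb E\log\det(I+K)+\tfrac n2|B|^2\le kLn .$$

For fixed data, apply the entropy inequality
$$\int g\,d\pi_{X,Y}\le\mathrm{KL}(\pi_{X,Y}\|\pi_X)+\log\int e^g\,d\pi_X$$
to $g=\frac{tn}2\operatorname{tr}\Delta\Gamma_O^{-1}$. Lemma 6 gives
$$\mathbb E\,\tfrac n2\operatorname{tr}\Delta\Gamma_O^{-1}\le Cn(1/t+t\delta).$$
Take $t=\delta^{-1/2}$. With (5) and (7), this yields
$$\mathbb E\sum_{j\ge1\text{ large}}\sigma_j|\Psi_j|\le Cn\sqrt\delta . \tag{8}$$

*Step 4: summation.* If $b\ge2$ bins contain eigenvalues, then $\operatorname{tr}K\ge\delta(b-2)^2/2$. So the expected number of occupied bins is at most $C\sqrt{n/\delta}\le Cn\sqrt\delta$. An error of $C$ per occupied bin, in conditional expectation given $X$, is therefore acceptable. There are four contributions to $|\bar Z-\hat Z|^2$.

- *Small bins.* Each contributes at most $km_j\le C$.
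- *Components along $P_jY$ in large bins.* Each has norm $|N_j^{-1/2}(Y^\top P_j\bar Z-m_jI)|$. It contributes at most $C$, by Jensen's inequality and Lemma 4 applied given $(X,O)$.
- *The component $\Psi_0$.* Since $P_0\bar Z=P_0Y-P_0X\,\mathbb E[B_O\mid X,Y]$ and $\|P_0X\|^2\le n\delta$, we have $|\Psi_0|^2\le Cn\delta$.
- *The components $\Psi_j$ with $j\ge1$.* Put $g_j=(|P_j\bar Z|-\sqrt k\,\sigma_j)_+$. From $|\Psi_j|\le\sqrt k\,\sigma_j+g_j$ we get $|\Psi_j|^2\le2\sqrt k\,\sigma_j|\Psi_j|+g_j^2$. The first term is controlled by (8). For the second, note that
$$(|P_jZ|-\sqrt k\,\sigma_j)_+\le(|P_jZ|-\sqrt{km_j})_++\sqrt k\,(\sqrt{m_j}-\sigma_j)_+ .$$
Jensen's inequality, Gaussian concentration and Lemma 4 give $\mathbb E[g_j^2\mid X]\le C$.

This proves the first claim. The second follows by Cauchy–Schwarz. ∎

## 5. No rule beats $\bar J$

The following is a high-probability form of the Bayesian Cramér–Rao bound.

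**Proposition 8.** If $W$ is determined by the rows $F$ and $\dim W\le n^{1/4}$, then
$$R_W^{-1}\preceq\bar J+O_P(n^{-1/4})I .$$

*Proof.* Let $\Pi$ be as in Lemma 5(iii), and let $m=\ell-\dim W$ be its rank. Put
$$\tilde Y=\Pi Y_T,\qquad N=\tilde Y^\top\tilde Y,\qquad Q=\tilde YN^{-1/2}.$$
Apply Lemma 4 in the range of $\Pi$, given $(O,X,Y_F)$. It shows that $\mathbb E|Q^\top Z_T-mN^{-1/2}|^2\le C$.

The quantities $Q$, $m$ and $N$ are functions of the data. By Jensen's inequality, the same bound holds with $\bar Z_T$ in place of $Z_T$. Since $Q$ has orthonormal columns and $|\bar Z_T|=O_P(\sqrt\ell)$,
$$m^2N^{-1}\preceq\bar Z_T^\top\bar Z_T+O_P(\sqrt\ell)\,I .$$
Divide by $\ell$. By Lemma 5(i), the right side becomes $\bar J+O_P(n^{-1/4})$. By Lemma 5(iii) and $R_W\succeq I$, the left side becomes $R_W^{-1}+O_P(n^{-1/4})$. ∎

## 6. The subspace $\mathcal K$ attains $\bar J$

**Proposition 9.** We have $R_{\mathcal K}^{-1}\succeq\bar J-O_P(\varepsilon)I$ and $\|R_{\mathcal K}\|=O_P(1)$.

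*Proof.* Multiplying $x$ by $\sqrt{n/(n-\ell)}$ changes neither $\bar J$ nor any $R_W$, and it preserves (B) with $2L$ in place of $L$. We may thus assume that $\mathcal K$ is built from $S_F=X_F^\top X_F/n$.

Let $(\lambda_i,v_i)$ be the eigenpairs of $K$, and put $M=(I+K)^{-1}$. Since $\|MX\|^2\le n$, we have $\mathbb E|MY|^2\le Cn$. By Jensen's inequality, $n/\operatorname{tr}M\le1+\operatorname{tr}K/n=O_P(1)$.

For a function $h$ with values in the symmetric $k\times k$ matrices, define
$$h[Y]=\sum_iv_iv_i^\top Yh(\lambda_i),\qquad\alpha(h)=\frac1n\sum_ih(\lambda_i),$$
$$\mathcal F(h)=2\alpha(h)-\frac1nh[Y]^\top h[Y].$$

*Step 1: polynomial filters are attainable.* Let $q$ be a polynomial of degree less than $d$ with real symmetric matrix coefficients and $\sup_{[0,1]}\|q\|\le C/\varepsilon$. It may depend on the data, provided it is invariant under left rotations of $(X,Y)$. Put $h(\lambda)=tq(t)$ with $t=1/(1+\lambda)$, and suppose $|h[Y]|=O_P(\sqrt n)$. We claim that
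$$\alpha(h)R_{\mathcal K}\,\alpha(h)\preceq h[Y]^\top h[Y]/n+O_P(\varepsilon)I . \tag{9}$$

We integrate over the Bernstein ellipse with foci $0,1$ and parameter $1+1/d$. Its distance from $[0,1]$ is at least $\eta=1/(8d^2)$. By Bernstein's inequality [20], each entry of $q$ is bounded there by $(1+1/d)^d$ times its maximum on $[0,1]$. So $\|q\|\le C/\varepsilon$ on the ellipse.

Put
$$G(z)=M(z-M)^{-1}=(zK+z-1)^{-1},\qquad a(z)=\operatorname{tr}G(z)/n .$$
Cauchy's formula gives
$$h[Y]=\frac1{2\pi i}\oint GYq\,dz,\qquad\alpha(h)=\frac1{2\pi i}\oint aq\,dz .$$
Block inversion gives $(GY)_T=G_{TT}\,(Y_T-X_TB(z))$, where
$$B(z)=zM_F(z-M_F)^{-1}X_F^\top Y_F/n,\qquad M_F=(I+S_F)^{-1}.$$

Near infinity, $B(z)=\sum_{j\ge0}z^{-j}M_F^{j+1}X_F^\top Y_F/n$ and $a(z)=O(1/z)$. Only the terms with $j<d$ contribute to
$$B_*=\frac1{2\pi i}\oint a(z)B(z)q(z)\,dz .$$
So $B_*$ is real and its columns lie in $\mathcal K$. Moreover,
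$$Y_T\alpha(h)-X_TB_*-h[Y]_T=\frac1{2\pi i}\oint(aI-G_{TT})\,G_{TT}^{-1}\,(GY)_T\,q\,dz . \tag{10}$$

We now bound the integrand. For $z$ on the ellipse, there is a unit complex number $\omega$ with $\operatorname{Re}\bar\omega(z-t)\ge\eta$ for all $t\in[0,1]$. As $|z-t|\le3$, the Hermitian part of $\omega G$ is at least $\eta M/9$. Hence, uniformly in $z$,
$$\|G_{TT}^{-1}\|\le9\eta^{-1}\|M_{TT}^{-1}\|=O_P(\eta^{-1}),$$
by Lemma 5(ii) applied to $M$. The same lemma, and exchangeability of the rows, give
$$\mathbb E\|aI-G_{TT}\|^2\le C\eta^{-2}\ell/n,\qquad\mathbb E|(GY)_T|^2\le\frac\ell n\,\eta^{-2}\,\mathbb E|MY|^2\le C\eta^{-2}\ell .$$
By Cauchy–Schwarz, the norm of (10) is
$$O_P\big(\varepsilon^{-1}\eta^{-3}\sqrt{\ell/n}\,\sqrt\ell\,\big)=O_P\big(\varepsilon^{-49}n^{-1/4}\sqrt\ell\,\big)=O_P(\varepsilon\sqrt\ell).$$

Let $\Pi$ be the projector of Lemma 5(iii) for $W=\mathcal K$. Since $\Pi X_TB_*=0$,
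$$\alpha(h)\,Y_T^\top\Pi Y_T\,\alpha(h)\preceq(Y_T\alpha(h)-X_TB_*)^\top(Y_T\alpha(h)-X_TB_*).$$
Divide by $\ell$. Use Lemma 5(iii) on the left. On the right, use the bound on (10) and Lemma 5(i) for $h[Y]$. This proves (9).

Taking $q=I$ in (9) gives $\|R_{\mathcal K}\|=O_P(1)$. Also, $R^{-1}\succeq2\alpha-\alpha R\alpha$ for every $R\succ0$ and every symmetric $\alpha$. So (9) implies
$$R_{\mathcal K}^{-1}\succeq\mathcal F(h)-O_P(\varepsilon)I . \tag{11}$$

*Step 2: a good Lipschitz filter.* Take $\delta=\varepsilon^4$. For each shift $u$, keep the large bins that lie below $1/\varepsilon$ and satisfy $N_j\succeq m_jI/4$. Let $h_u=m_jN_j^{-1}$ on kept bins and $h_u=0$ elsewhere. Then $\|h_u\|\le4$ and
$$\mathcal F(h_u)=\frac1n\sum_{j\text{ kept}}m_j^2N_j^{-1}.$$

By Lemma 4 and Cauchy–Schwarz, every large bin satisfies
$$\mathbb E[m_j^2\operatorname{tr}N_j^{-1}\mid X]\le Cm_j,\qquad\mathbb E[m_j^2\operatorname{tr}N_j^{-1}\,\mathbf 1\{\sigma_j^2<m_j/4\}\mid X]\le C. \tag{12}$$
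The expected number of eigenvalues above $1/\varepsilon-\delta$ is at most $Cn\varepsilon$. Together with the count of occupied bins and Proposition 7, this gives $\mathbb E\|\mathcal F(h_u)-\bar J\|\le C\varepsilon$.

Let $\bar h=\delta^{-1}\int_0^\delta h_u\,du$. The map $\mathcal F$ is concave in the semidefinite order, so
$$\mathcal F(\bar h)\succeq\bar J-O_P(\varepsilon)I .$$
Also $\mathbb E|\bar h[Y]|^2\le Cn$ by (12). Two points $\lambda,\lambda'$ lie in different bins for at most a fraction $|\lambda-\lambda'|/\delta$ of the shifts. Thus $\bar h$ is $8/\delta$-Lipschitz. It vanishes beyond $1/\varepsilon$.

*Step 3: approximation.* The function $g(t)=\bar h(1/t-1)/t$, with $g(0)=0$, is bounded by $C/\varepsilon$ and is $C\varepsilon^{-7}$-Lipschitz on $[0,1]$. Let $q$ be its entrywise best uniform approximation of degree less than $d$. Jackson's theorem [20] bounds the error by a constant times the Lipschitz constant divided by $d$, hence by $C\varepsilon$.

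The corresponding $h$ satisfies $\|h(\lambda)-\bar h(\lambda)\|\le C\varepsilon/(1+\lambda)$. Therefore
$$\|\alpha(h)-\alpha(\bar h)\|\le C\varepsilon,\qquad |h[Y]-\bar h[Y]|\le C\varepsilon|MY| .$$
So Step 1 applies to $h$, and $\mathcal F(h)=\mathcal F(\bar h)+O_P(\varepsilon)$. Now (11) completes the proof. ∎

## 7. Proof of Theorem 3(a)–(c)

Propositions 7–9 give $R_{\mathcal K}^{-1}=\hat J+O_P(\varepsilon)$. Since $\|R_{\mathcal K}\|=O_P(1)$, this additive error is also a relative error. With Lemma 5(iii), this proves (a).

In (b), $W$ may use all $n$ observations. Append $\ell$ fresh observations, and let $\bar J^+$ be the matrix $\bar J$ of the enlarged sample. Apply Proposition 8 to that sample, holding out its last $\ell$ rows. Then apply Proposition 9 to it, holding out its last $2\ell$ rows. This second split produces the original subspace $\mathcal K$. Hence
$$R_W^{-1}\preceq\bar J^++O_P(\varepsilon)I\preceq R_{\mathcal K}^{-1}+O_P(\varepsilon)I ,$$
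and (b) follows from (a).

For (c), let $\tilde Y$ be the vector of prediction errors of $f$ on the $\ell$ fresh observations. The proof of Proposition 8, with $m=\ell$, gives
$$\ell/|\tilde Y|^2\le\bar J^++o_P(1)\le R_{\mathcal K}^{-1}+o_P(1). \tag{13}$$
Given $O$ and the original sample, $|\tilde Y|^2/\ell$ has mean $R(f)$, the conditional error of $f$. Fix $\zeta>0$. On the event $R(f)\le R_{\mathcal K}/(1+\zeta)^2$, Markov's inequality gives $|\tilde Y|^2/\ell\le R_{\mathcal K}/(1+\zeta)$ with conditional probability at least $\zeta/(1+\zeta)$. By (13), this event therefore has vanishing probability. ∎

## 8. Proof of Theorem 3(d)

We may take $\Omega=I$ and $\Gamma$ diagonal. Define the matrix-valued measure
$$\nu_n=\frac1n\sum_iY^\top v_iv_i^\top Y\,\delta_{\lambda_i}.$$

*Step 1: the limit of $\nu_n$.* Fix $\kappa>0$ and write $s=s(-\kappa)$. We need the usual deterministic equivalent (compare [21]), and we prove it here because $\Gamma$ may be unbounded. Put
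$$D=\kappa(S+\kappa)^{-1}-(I+s\Gamma)^{-1}.$$

Let $X_2$ consist of any two columns of $X$, and put $K'=K-X_2X_2^\top/n$. The corresponding principal submatrix of $\kappa(S+\kappa)^{-1}$ is
$$\big(I+X_2^\top(K'+\kappa)^{-1}X_2/n\big)^{-1}.$$
Let $\Gamma_2$ be the covariance of these two coordinates. By independence of $X_2$ and $K'$, the quadratic form lies between $(s\pm o_P(1))\Gamma_2$, uniformly over the pair. The entries of $D$ are bounded, so they tend to zero in $L^2$ uniformly.

Changing the signs of columns shows that the entries of $D$ above the diagonal are mutually orthogonal in $L^2$. Since $|B|\le C$, it follows that $B^\top DB\to0$ in $L^2$.

Now expand $Y=XB+Z$ in $Y^\top(K+\kappa)^{-1}Y/n$. The noise term tends to $sI$. The cross terms have second moment $O(1/n)$. The signal term is $B^\top(I-\kappa(S+\kappa)^{-1})B$. So, for every $z<0$,
$$\int\frac{\nu_n(d\lambda)}{\lambda-z}\to s(z)I+\int\frac{\tau s(z)}{1+\tau s(z)}\,\beta(d\tau)\quad\text{in probability}. \tag{14}$$

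The functions $(1+\lambda)/(\lambda+\kappa)$ span a dense subspace of $C[0,\infty]$. Hence $\nu_n/(1+\lambda)$ converges weakly on $[0,\infty]$, and $\nu_n$ converges vaguely on $[0,\infty)$ to a deterministic measure $\nu$. The Stieltjes transform of $\nu$ equals the right side of (14), up to a real constant coming from mass at infinity. By analytic continuation this identity extends to the upper half-plane.

*Step 2: the density.* Taking imaginary parts gives
$$\frac{\int\operatorname{Im}(\lambda-z)^{-1}\,\nu(d\lambda)}{\int\operatorname{Im}(\lambda-z)^{-1}\,\rho(d\lambda)}=I+\int\frac{\tau\,\beta(d\tau)}{|1+\tau s(z)|^2}.$$
The relative Fatou theorem [22] states that such a ratio of Poisson integrals converges, as $z\to\lambda$ vertically and for $\rho$-almost every $\lambda$, to $d\nu/d\rho$. Here $d\nu/d\rho$ is the density of the part of $\nu$ that is absolutely continuous with respect to $\rho$.

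The integrand on the right is at most $L/(\operatorname{Im}s)^2$. We have $\operatorname{Im}s(\lambda)>0$ for $\rho$-almost every $\lambda>0$, and $\operatorname{Im}s\to\infty$ at an atom at zero. So $d\nu/d\rho$ is the matrix in parentheses in (4). In particular $\nu\succeq\rho I$.

*Step 3: the bins.* Take $u=0$ and $\delta=2^{-i}\delta_0$, with $\delta_0$ chosen so that no positive bin endpoint is an atom of $\nu$. Let $\rho_j$ and $\nu_j$ be the limiting masses of the bins.

By (12), any collection of bins contributes in expectation at most $C$ times its share of the eigenvalues. This controls distant bins and bins with $\rho_j=0$. Hence, for fixed $\delta$,
$$\hat J_{\delta,0}\to\sum_{\rho_j>0}\rho_j\,(\nu_j/\rho_j)^{-1}\quad\text{in probability}.$$
As $i\to\infty$, the martingale differentiation theorem gives $\nu_j/\rho_j\to d\nu/d\rho$ at $\rho$-almost every point. The inverses are bounded by $I$, so the sums converge to (4).

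Finally, Proposition 7 gives $\mathbb E\|\hat J-\hat J_{\delta,0}\|\le C\delta^{1/4}$ for all large $n$. This justifies exchanging the two limits. ∎

## 9. Proofs of Theorems 1 and 2

### Known mean

Take $y=U^\top(r-\mu)$ and $x=U_\perp^\top(r-\mu)$. The first two conditions in (B) follow from (A). The third holds because $a^\top\Omega a$ is the variance of the portfolio $Ua-U_\perp Ba$, which is at least $|Ba|^2/L$.

A portfolio with $U^\top w=a$ has variance at least $a^\top R_Wa$, where $W=\operatorname{span}(U_\perp^\top w)$. The portfolio $\hat w_a=Ua-U_\perp\hat Ba$ has variance $a^\top R(\hat B)a$. Theorem 3 therefore gives both variance statements in Theorem 1(b), and their extension in (c). The statement on Sharpe ratios follows from $w^\top\mu=a^\top U^\top\mu$ and Cauchy–Schwarz.

### Unknown mean

We use Britten-Jones's regression of a constant on returns [23], first with a Gaussian label. In an auxiliary model $\mathbb Q$, let
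$$g\sim N(0,1),\qquad r\mid g\sim N(g\mu,\Sigma),\qquad y=(g,U^\top r),\qquad x=U_\perp^\top r .$$
Then
$$\operatorname{Var}(a_0g-w^\top r)=(a_0-w^\top\mu)^2+w^\top\Sigma w\ge|w|^2/L ,$$
and $|\mu|^2\le\theta^2\|\Sigma\|\le L^2n$. So (B) holds with a larger constant.

Write $\mathcal E(w)=(1-w^\top\mu)^2+w^\top\Sigma w$. The infimum of $\mathcal E$ over positive multiples of $w$ is $1/(1+\mathrm{SR}(w)_+^2)$. Its minimum over $\mathcal U+U_\perp W$ is $\min_{a_1=1}a^\top R_Wa$. Therefore
$$1+\max_{w\in\mathcal U+U_\perp W}\mathrm{SR}(w)^2=(R_W^{-1})_{11}.$$

Let $w^\circ$ be the least-squares fit of $g$ on the rows $T$ over $\mathcal U+U_\perp\mathcal K$. By Theorem 3 and the least-squares calculation in Lemma 5(iii), every equivariant rule satisfies, under $\mathbb Q$,
$$1+\mathrm{SR}(w)^2\lesssim\hat J_{11}\approx1/\mathcal E(w^\circ)\le1+\mathrm{SR}(w^\circ)_+^2 . \tag{15}$$

We now transfer (15) to the actual returns. Partition the rows either into one block or into the two blocks $F$ and $T$. Draw $\mathbf g\sim N(0,I_n)$ independently of the returns. For a block $b$ of size $n_b$, put $t_b=|\mathbf g_b|/\sqrt{n_b}$. Choose a block-diagonal orthogonal matrix $A=A(\mathbf g)$ with $A_b\mathbf 1=\mathbf g_b/t_b$.

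Given $\mathbf g$, the rows of $A\mathbf r$ are independent with laws $N(g_i\mu/t_b,\Sigma)$. So the law $\mathbb P'$ of $(\mathbf g,A\mathbf r)$ satisfies
$$\mathrm{KL}(\mathbb P'\|\mathbb Q)=\frac{\theta^2}2\sum_b\mathbb E(\sqrt{n_b}-|\mathbf g_b|)^2\le2L .$$
Consequently $\mathbb P'(E)\log(1/\mathbb Q(E))\le2L+\log2$ for every event $E$. All $O_P$ and $o_P$ statements therefore pass from $\mathbb Q$ to $\mathbb P'$. Any equivariant rule $w(\mathbf r)$ is also an equivariant function of $(\mathbf g,A\mathbf r)$, so (15) applies to it.

*One block.* The value of $\hat J_{11}$ for $(\mathbf g,A\mathbf r)$ is $(1+\hat S^2)/t^2$, where $t=1+O_P(n^{-1/2})$. So (15) gives $1+\mathrm{SR}(w)^2\lesssim1+\hat S^2$ for every equivariant rule. It also gives a randomized equivariant rule $w'$ with $1+\mathrm{SR}(w')^2\approx1+\hat S^2$.

*Two blocks.* Use an independent $\mathbf g$. The subspace $\mathcal K$ computed from $(\mathbf g,A\mathbf r)$ is the one computed from $(\mathbf 1_n,\mathbf r)$, and $w^\circ=t_T\hat w$. Applying (15) to $w'$ gives $1+\hat S^2\lesssim1+\mathrm{SR}(\hat w)_+^2$.

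Since $\theta^2\le L$, these relative errors are additive errors of order $\varepsilon$. This proves Theorem 1(a). The divergence bound holds for each rotation, so the same argument proves (c). ∎

### The formula

For an unknown mean, work under $\mathbb Q$ and transfer as above. For a known mean, use the label $y=\mu^\top(r-\mu)/|\mu|^2$, for which $\hat J=\hat S^2$. In both cases $\Omega=1/(\iota+\theta^2)$.

Let $\operatorname{Im}s>0$ and $\xi=\tau s/(1+\tau s)$. The Sherman–Morrison formula when $\iota=1$, and the Schur complement formula when $\iota=0$, give
$$s\big[\Omega+B^\top\Gamma(I+s\Gamma)^{-1}B\big]=\frac s{\iota+\int\xi\,d\gamma_n}-\frac{1-\iota}{|\mu|^2}.$$
Take imaginary parts and use $\operatorname{Im}(s\bar\xi)=|\xi|^2\operatorname{Im}s$. This yields
$$\Omega+\int\frac{\tau\,\beta_n(d\tau)}{|1+\tau s|^2}=\frac{\iota+\int|\xi|^2\,d\gamma_n}{|\iota+\int\xi\,d\gamma_n|^2}.$$

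By interlacing, $\Gamma$ and $\Sigma$ have the same limiting spectrum. Every subsequence has a further subsequence along which $\beta_n$ converges on $[0,\infty]$. Along it, the last identity at $s=s(\lambda)$ turns (4) into (3). At $\lambda=0$ both integrands equal $\iota+\lim\theta^2$. This proves Theorem 2. ∎

## 10. Scope

The results assume independent Gaussian observations, whereas the within-family results of [5, 6] and the known-mean results of [1] allow more general distributions. Our upper bound on the Sharpe ratio remains a minimax bound over any larger class of distributions, but attainment is proved here only for Gaussian data. Rules that use the coordinate basis, such as sparse or long-only rules, can do better at special parameters. Theorem 1(c) shows that they gain nothing at a typical rotation. The sharp rate of convergence remains open.
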